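\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\id}{{\mathbb I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\pagestyle{plain}
\title{All local field redefinitions of chiral Plebanski theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent We determine when two chiral $BF$-type gravity theories are classically equivalent. Such a theory is given by a constraint on an auxiliary matrix $M$, and it is known that a constant shift of $M^{-1}$ leads to an equivalent theory. We prove the converse. A covariant local field redefinition, with any finite number of derivatives, relates two of these theories if and only if their constraints differ by a shift and a rescaling of $M^{-1}$. The proof also covers non-invertible maps with infinite-dimensional image. Every such map preserves the connection up to gauge, except for the reversal of orientation of an Einstein metric. As applications, we find all Lagrangians of this type that describe General Relativity, and give a complete set of essential couplings for its deformations.
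\end{abstract}

\section{Introduction}

Plebanski \cite{Pleb} described four-dimensional General Relativity (GR) as a constrained $BF$ theory of an ${\rm SO}(3)$ connection, see also \cite{CDJM}. This description can be deformed without adding degrees of freedom. The first deformation appeared in \cite{CJD}, Bengtsson \cite{Beng} found an infinite family of them, and Krasnov \cite{K06} obtained the family in $BF$ form. Each member is specified by one constraint $f(M)=\Lambda$ on an auxiliary symmetric $3\times3$ matrix $M$, with $f=\Tr M$ for GR.

Different constraints can describe the same theory. Krasnov \cite{K17} showed that a redefinition of the 2-form field replaces $f(M)$ by $f(M(\id+2tM)^{-1})$, at the cost of a topological term. This explained the $BF$ plus potential action for GR found in \cite{HK}. Related actions are given in \cite{CGM}, and Mitsou \cite{Mitsou} used the non-chiral version of the redefinition to obtain the non-chiral potential in closed form.

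The condition of \cite{K17} is only a sufficient one. It comes from an ansatz that is linear in the 2-form field and the curvature, and that leaves the connection alone. A general redefinition may change the connection and may involve many derivatives. Could such a redefinition identify further theories, or show that yet more of them are GR in disguise?

Several earlier results bear on this question. Krasnov and Mitsou \cite{KM} classified a four-parameter polynomial family of theories, taking the shift as the definition of equivalence. Scattering amplitudes distinguish deformations from GR in perturbation theory \cite{K14}. On the other hand, Freidel \cite{Freidel} and Krasnov \cite{K09} found perturbative maps from the deformed theories to GR, which are non-local. For GR itself, the infinitesimal local symmetries were classified by Anderson and Torre \cite{AT}. We know of no earlier classification of the finite transformations between members of the family.

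We give this classification here. Two theories are related by a covariant local redefinition of finite order exactly when their constraints are related by
\be\label{intro}
M^{-1}\to \lambda M^{-1}+b\,\id ,
\ee
with constants $\lambda\neq0$ and $b$. Here $b$ is the parameter of \cite{K17}, and $\lambda$ rescales the action. The full statement, which also covers non-invertible maps, is in Section \ref{sec:result}.

The proof has three stages. We first show that a redefinition preserves the light cones. This adapts the standard fact that the characteristic variety of a module over differential operators does not depend on the filtration \cite{Cout}; see \cite{Bab} for the analogous statement in field theory. We then show that, once the light cones are fixed, the field equations leave no room for derivatives. The remaining maps are found by algebra. The use of spinors to organise the jets of solutions follows the idea of \cite{AT}.

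Section \ref{sec:review} reviews the theories and isolates a subfamily that needs separate treatment. Section \ref{sec:count} sets up the counting of derivatives. The classification is derived in Section \ref{sec:main} and applied in Section \ref{sec:appl}. The last section discusses its scope.

\section{Review of the deformed Plebanski theories}
\label{sec:review}

\subsection{The action and the shift}

All fields and functions are holomorphic, and all statements are local. Real-analytic theories of Euclidean or split signature are covered by complexification. We omit most wedge signs. The action is
\be\label{action}
S[B,A,M,\mu]=\int B^iF^i-\frac12M^{ij}B^iB^j+\mu\,(f(M)-\Lambda),
\ee
where $F^i=dA^i+\frac12\epsilon^{ijk}A^jA^k$ and $f$ is ${\rm SO}(3)$-invariant. Put
\be
N=M^{-1},\qquad \phi(N)=f(N^{-1})-\Lambda,\qquad X=\partial\phi/\partial N .
\ee
The equation for $B$ gives $B=NF$. The other equations are $\phi(N)=0$ and
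\begin{align}
F^iF^j&=X^{ij}\nu, \label{E1}\\
(d_AN)^{ij}F^j&=0, \label{E2}
\end{align}
with $\nu=-2\mu$. Thus a solution is determined by $A$ and $N$, and a theory by the surface $\cS=\{\phi=0\}$ in the space of eigenvalues $n=(n_1,n_2,n_3)$ of $N$. Multiplying $\phi$ by a non-vanishing function only rescales $X$ and $\nu$.

We call a point of $\cS$ \emph{regular} if the $n_i$ are distinct and the eigenvalues $x_i=\partial\phi/\partial n_i$ of $X$ are non-zero. From now on $\cS$ is a connected surface of regular points, and $\nu\neq0$. Two surfaces are regarded as equal if they share an open piece, for some ordering of the eigenvalues.

The redefinition of \cite{K17} replaces $\phi(N)$ by $\phi(N+2t\id)$. Rescaling $B$ and $N$ together rescales the action. The combined effect on solutions is
\be\label{affine}
(A,N)\to(A,\lambda N+b\id),\qquad \cS\to\lambda\cS+b .
\ee
Two kinds of surface will be special:
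\be\label{special}
\sum_i\frac1{n_i-a}=\Lambda\quad\text{(GR surfaces)},\qquad\quad \sum_in_i={\rm const}\quad\text{(instanton planes)}.
\ee
The second kind describes an anti-self-dual Einstein metric carrying a linear spin two field \cite{HKS,KM}.

\subsection{The eigenframe}
\label{sec:eigen}

We fix the ${\rm SO}(3)$ gauge by making $N$ diagonal, and call this the eigenframe. In it the Bianchi identity and (\ref{E2}) read
\be\label{eig}
dF^1=A^3F^2-A^2F^3,\qquad dn_1F^1=(n_2-n_1)A^3F^2+(n_1-n_3)A^2F^3,
\ee
together with cyclic permutations. Let $s_i=\sqrt{x_i}$ and $\Sigma^i=F^i/s_i$, so that $\Sigma^i\Sigma^j=\delta^{ij}\nu$. There is then a coframe with $\Sigma^1=e^0e^1+e^2e^3$ and cyclically. It is unique up to the group ${\rm SL}(2)_-$ that acts on primed spinors. It defines the Urbantke metric $g$, and an orientation in which the $\Sigma^i$ are self-dual \cite{CDJM}. Rescaling $X$ changes $g$ conformally.

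We use three standard facts \cite{CDJM,Freidel}.

First, let $Y^i$ be 2-forms with $Y^iY^j$ an invertible matrix. Then the map $C^i\mapsto\epsilon^{ijk}C^jY^k$ from 1-forms to 3-forms is bijective. So $d_CY=0$ determines a unique connection $C$, linear in $dY$.

Second, for $Y=\Sigma$ this connection is the self-dual Levi-Civita connection $\gamma$. The anti-self-dual part of its curvature is the tracefree Ricci tensor. The self-dual part is a symmetric matrix, whose tracefree part is the Weyl curvature $W^+$ and whose trace is proportional to the scalar curvature.

Third, let $\xi$ be a covector and $Q=g^{\mu\nu}\xi_\mu\xi_\nu$. If a self-dual form $\omega=\omega^i\Sigma^i$ obeys $\xi\wedge\omega=0$, then $Q\omega=0$. For null $\xi_{AA'}=\pi_A\bar\pi_{A'}$ the solutions $\omega^i$ are the multiples of the null vector $k^i$ that corresponds to $\pi_A\pi_B$. The $k^i$ are quadratic in $\pi$, and no two of them have a common zero. The spinors $\pi$ and $\bar\pi$ are independent.

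The first derivatives of $N$ are collected in the 1-forms
\be\label{U}
U^{ij}=s_is_j(d_AN)^{ij},\qquad U^{11}=x_1dn_1,\qquad U^{12}=s_1s_2(n_1-n_2)A^3,\quad\ldots
\ee
The matrix $U$ is tracefree because $d\phi=0$, and (\ref{E2}) says $U^{ij}\Sigma^j=0$. Write $S_\pm^m$ for the symmetric powers of the spinor representations. Then $U$ lies in the 12-dimensional space
\be\label{V}
V=S_+^5\otimes S_-={\rm span}\,\{\xi\otimes kk:\ \xi\ \text{null}\}.
\ee
By (\ref{eig}) the $A^i$ determine the $dn_i$, so the twelve components of $A^i$ are coordinates on $V$.

\subsection{Exceptional theories}
\label{sec:exc}

A vector $\kappa$ with $\sum x_i\kappa_i^2=0$ gives a rank one matrix $\kappa\kappa$ tangent to $\phi=0$. Let $H(\kappa)$ be the second derivative of $\phi$ in this direction. With $y_i=\kappa_i^2$, second order perturbation theory for the eigenvalues gives
\be\label{H}
H=\sum_{i,j}\frac{\partial^2\phi}{\partial n_i\partial n_j}y_iy_j+2\sum_{i<j}\frac{x_i-x_j}{n_i-n_j}y_iy_j .
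\ee
We call a theory \emph{exceptional} if $H$ vanishes identically.

The vector $y$ ranges over the whole tangent plane of $\cS$. If $\cS$ is written as a graph, $H=0$ therefore expresses all second derivatives through the point and the first derivatives. So an exceptional surface is determined by one point and the tangent plane there. Now consider
\be\label{P}
P=c_0+c_1(n_1+n_2+n_3)+c_2(n_1n_2+n_2n_3+n_3n_1)+c_3n_1n_2n_3 .
\ee
This is a combination of minors of $N$. It is affine along rank one directions, and so has $H=0$. The elementary symmetric functions are coordinates near a point with distinct $n_i$, so the $c$'s can be chosen to match any point and tangent plane. Hence \emph{the exceptional theories are exactly those with $\phi=P$}. This is the family studied in \cite{KM}.

Since $P$ is affine in each variable, $\partial_1P\,\partial_2P-P\,\partial_1\partial_2P=q(n_3)$, where
\be
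q(z)=(c_1+c_2z)^2-(c_2+c_3z)(c_0+c_1z).
\ee
On $\cS$ this gives $x_1x_2=q(n_3)$ and cyclically. We can thus normalise $X$ so that $x_i=1/q(n_i)$, as in \cite{KM}. Let $q(y,z)$ be the polar form of the quadratic $q$, and define its discriminant $\Delta$ by $q(y,z)^2-q(y)q(z)=\Delta(y-z)^2$.

Differentiating $\Sigma^1=\sqrt{q(n_1)}F^1$ with the help of (\ref{eig}), we find $d\Sigma^1=\rho_3A^3\Sigma^2-\rho_2A^2\Sigma^3$, where $\rho_1=q(n_2,n_3)s_2s_3$ and cyclically. Hence $\gamma^i=\rho_iA^i$, and its curvature is
\be\label{R}
R^1=\rho_1F^1+d\rho_1A^1+(\rho_2\rho_3-\rho_1)A^2A^3\quad\text{and cyclically}.
\ee

If $\Delta=0$, we can take $s_i=1/(n_i-a)$ or $s_i=1$. These are the two cases in (\ref{special}). Then $\rho_i=1$, so $A=\gamma$ and $g$ is Einstein. In the instanton case also $W^+=0$.

If $\Delta\neq0$, then (\ref{R}) gives $W^+$ as a function of $n$ and $U$, and \emph{this function is not constant in $U$}. To check this take $A^1=\tau e^0$ and $A^2=A^3=0$. Then (\ref{eig}) gives
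\be
s_2dn_2=(n_2-n_3)s_3\tau e^1,\qquad s_3dn_3=(n_3-n_2)s_2\tau e^1 .
\ee
Using $\partial\rho_1/\partial n_2=\Delta(n_2-n_3)s_2^3s_3$ and the same formula with $2\leftrightarrow3$, we obtain
\be\label{R-special}
R^1=\rho_1F^1-2\Delta(n_2-n_3)^2x_2x_3\tau^2e^0e^1,\qquad R^2=\rho_2F^2,\qquad R^3=\rho_3F^3 .
\ee
So $W^+_{11}-W^+_{22}$ depends on $\tau$.

\section{Counting derivatives}
\label{sec:count}

To handle redefinitions with any number of derivatives, we need to know which derivatives of a solution are independent. In this section the gauge is not fixed.

\subsection{The linearised equations}

We assign order $j-1$ to the $j$-th derivatives of $A$, and order $j$ to the $j$-th derivatives of $N$, with $N$ confined to $\phi=0$. Eliminating $\nu$ from (\ref{E1}) leaves five equations of order zero. Equation (\ref{E2}) has order one. Only eight of its twelve components are independent, because $(\iota_vF^i)(d_AN)^{ij}F^j$ vanishes for every vector $v$ by (\ref{E1}) and $d\phi=0$.

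At a point where $N$ is diagonal, write $\delta A^i=s_ia^i$ and $\delta N^{ij}=\psi^{ij}/s_is_j$. Then $\psi$ is tracefree, so $\psi\in S_+^4$. The field $a$ has a part in $S_+^3\otimes S_-$, which we again call $a$, and a part $\iota_v\Sigma^i$, which is a diffeomorphism. Replacing derivatives by $\xi$, the leading parts of the linearised equations (\ref{E2}) and (\ref{E1}) become
\be\label{rel}
K^T\psi=0,\qquad Ka=\cH\psi .
\ee
Here $\cH$ is a matrix independent of $\xi$, built from the second derivatives of $\phi$. The map $K$ belongs to the sequence
\be
S_+^2\xrightarrow{\ L\ }S_+^3\otimes S_-\xrightarrow{\ K\ }S_+^4,\qquad (L\theta)_{ABCA'}=\xi_{(A|A'|}\theta_{BC)},\quad (Ka)_{ABCD}=\xi_{(A}{}^{A'}a_{BCD)A'} .
\ee
The map $L$ describes gauge rotations. These are the symbols familiar from the deformation theory of anti-self-dual Einstein metrics \cite{Fine}.

We have $KL=0$. The map $L$ is injective for every $\xi\neq0$, because it multiplies polynomials in a spinor by non-zero linear forms. Under the stabiliser of a non-null $\xi$, the middle space splits into spin one and spin two. The map $L$ is an isomorphism onto the first summand, and $K$ is an isomorphism on the second. Schur's lemma then gives non-zero constants $\epsilon_i$ with
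\be\label{hodge}
KK^T=\epsilon_0Q,\qquad Q\,\id=\epsilon_1K^TK+\epsilon_2LL^T .
\ee

We next find all dependences among the relations (\ref{rel}) with polynomial coefficients. Suppose that $p\cdot K^T\psi+p'\cdot(Ka-\cH\psi)$ vanishes identically. Then $K^Tp'=0$, so $p'=0$ by (\ref{hodge}), and hence $Kp=0$. By (\ref{hodge}) again, $p=L\theta$ with $\theta$ rational in $\xi$. Since $L$ is injective away from $\xi=0$, the function $\theta$ has no poles and is a polynomial. So all dependences are generated by the three contained in $L^TK^T=0$.

These three are the leading part of the Noether identity
\be\label{noether}
d_A\big((d_AN)^{ij}F^j\big)=\epsilon^{ijk}N^{kl}F^jF^l .
\ee
Its right-hand side vanishes by (\ref{E1}), since $X$ commutes with $N$.

Let $E^m$ be the space of jets of order $m$ that satisfy all differentiated field equations of order at most $m$. For $m\ge1$ the equations of order $m$ are affine in the variables of order $m$, with linear parts given by multiples of (\ref{rel}). They can be solved provided that their inhomogeneous terms obey every dependence among the linear parts. The derivatives of (\ref{noether}) show that this holds on $E^{m-1}$. Thus there are no hidden integrability conditions, and $E^m\to E^{m-1}$ is a surjective affine bundle. In particular every value of $U\in V$ occurs over every point of $E^0$.

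\subsection{Symbols}

Let $\cG$ be the graded module over $\C[\xi]$ generated by the twelve components of $\delta A$, in degree $-1$, and the five components of $\psi$, in degree zero, modulo (\ref{rel}). A function $I$ on $E^m$ is said to have order at most $m$. Its differential with respect to the variables of order $m$ is an element $\sigma_m(I)\in\cG$ of degree $m$, called its symbol. Symbols depend on the jet, obey the chain rule, and satisfy
\be
\sigma_{m+1}(\partial_\mu I)=\xi_\mu\sigma_m(I).
\ee
For $m\geq1$, the symbol $\sigma_m(I)$ vanishes identically exactly when $I$ has order at most $m-1$. By analyticity we may always work at generic jets.

We call a gauge-invariant tensor built from the jets \emph{natural}. The eigenframe quantities $n_i,A^i,F^i$ are examples. Let $\cI\subset\cG$ consist of the elements that vanish on the gauge modes $\delta A=\xi\theta+\iota_vF$, $\psi=0$. The symbols $\sigma_m$ of natural tensors lie in $\cI$ for $m\geq1$, and those of natural scalars also for $m=0$. This is because the mode in degree $m$ comes from a vector field vanishing to order $m+1$ at the point, which does not move such a tensor there.

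We need three properties.

\medskip\noindent{\bf (i)} \emph{$Q^2$ annihilates $\cI$.} An element of $\cI$ has the form $p\cdot a+p'\cdot\psi$ with $L^Tp=0$. By (\ref{hodge}) and (\ref{rel}) we have $Q\psi=0$ and $Q\,p\cdot a=\epsilon_1(Kp)\cdot\cH\psi$. A second factor of $Q$ gives zero.

\medskip\noindent{\bf (ii)} \emph{A polynomial not divisible by $Q$ acts injectively on $\cI$.} We have shown that $\cG$ has a free resolution
\be
0\to\C[\xi]^3\to\C[\xi]^{13}\to\C[\xi]^{17}\to\cG\to0,
\ee
whose first map is injective at every $\xi\neq0$. The projective dimension of $\cG$ is therefore at most two at the origin, and at most one at every other prime. By the Auslander--Buchsbaum formula \cite{Eis}, the codimension of an associated prime equals the projective dimension there. So all associated primes of $\cG$ have codimension at most one. Those of $\cI$ contain $Q$ by (i), and $Q$ is irreducible, so the only one is $(Q)$. The zero divisors on a module are the elements of its associated primes, which proves the claim.

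\medskip\noindent{\bf (iii)} \emph{An expression in $\psi$ alone that vanishes in $\cG$ also vanishes for $\xi=\pi\bar\pi$, $\psi=kk$.} Indeed, it is a combination of the relations (\ref{rel}) in which $a$ cancels. As above this forces $p'=0$, and the remaining relation $K^T\psi=0$ holds for these values.

\subsection{Natural tensors of low order}
\label{sec:low}

At a given point, a gauge transformation removes $A$ and its symmetrised derivatives. A linear change of coordinates then brings the coframe to standard form. So a natural tensor of order zero has coframe components depending only on $n$, and is ${\rm SL}(2)_-$-invariant. In particular, natural 2-forms of order zero are combinations of the $F^i$ with coefficients depending on $n$.

In normal coordinates for $g$, the first derivatives of $\Sigma^i$ are given by $\gamma$, which is linear in $U$ by (\ref{eig}). So a natural scalar of order one is a function of $n$ and $U$. Note that $\sigma_1(U)=\xi\otimes\psi$.

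There are natural scalars of arbitrarily high order. Let $v$ be the gradient of $n_1$. For $m\ge1$ the scalar $v^m(n_1)$ has symbol $2(v\cdot\xi)^m\psi^{11}/x_1$, which is generically non-zero by (iii).

Finally, the Weyl curvature has order at most two, and we claim that
\be\label{weyl}
W^+\ \text{has order at most one},\qquad W^-\ \text{does not vanish identically}.
\ee
The variation $h_{ABA'B'}$ of the conformal metric is the anti-self-dual part of $\xi\wedge a^i$. The symbol $\sigma_2(W^+)$ is proportional to $\xi_{(A}{}^{A'}\xi_B{}^{B'}h_{CD)A'B'}$. For a 2-form $\omega$ with $\xi\wedge\omega=0$ one has $\xi_A{}^{A'}\xi_B{}^{B'}\omega_{A'B'}\propto Q\,\omega_{AB}$. Therefore $\sigma_2(W^+)\propto Q\,Ka=Q\,\cH\psi=0$. For the second claim take $\xi=\pi\bar\pi$, $\psi=0$ and $a_{ABCA'}=o_Ao_Bo_C\bar\pi_{A'}$, with $o$ any spinor. This solves (\ref{rel}), and $\sigma_2(W^-)$ takes on it a value proportional to $\langle\pi o\rangle^3\bar\pi^4\neq0$.

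\section{Field redefinitions}
\label{sec:main}

\subsection{Local maps}

Consider two theories $\cS$ and $\cS'$. Primes will now denote quantities of the second theory. A \emph{local map} from $\cS$ to $\cS'$ expresses the fields $A'^i,n'_i$, in their eigenframe, as natural 1-forms and scalars of finite order. They need only be defined on some open set of jets. We require that they be regular, and that the primed field equations follow from the unprimed equations and their derivatives. Any covariant finite-order redefinition of $B,A,M,\mu$ that takes one action (\ref{action}) to another, up to a constant factor and a total derivative, induces such a map on regular solutions.

A local map is an \emph{equivalence} if it has a local inverse up to gauge. It is \emph{non-degenerate} if the natural scalars of the primed fields have unbounded order as functions of the unprimed jets. Otherwise all these scalars are functions on one finite-dimensional space $E^m$.

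Every equivalence is non-degenerate, because the scalars $v^m(n_1)$ are then primed scalars as well. Some condition of this kind is needed. Without it, one could use four natural scalars as coordinates and let $(A',N')$ be one fixed solution of any theory, written in these coordinates.

We now fix a non-degenerate local map. Choose $r\geq 0$ so that $A'$ has order at most $r-1$ and $n'$ has order at most $r$. A function of primed order $m$ then has unprimed order at most $m+r$. Orders and symbols are unprimed unless stated otherwise.

\subsection{The light cones}

Choose a primed natural scalar $I$ whose exact order $l$ is at least $r$, and let $m$ be its primed order. Let $\Box'$ be the Laplacian of $g'$, and $Q'$ its quadratic form.

By (i), applied in the primed theory, $\Box'^2$ raises the primed order of a natural scalar by at most three. So $\Box'^{2j}I$ has unprimed order at most $m+3j+r$. On the other hand, the coefficients of $\Box'$ have order at most $r+1<l+2$, and so
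\be
\sigma_{l+4j}(\Box'^{2j}I)=Q'^{2j}\sigma_l(I).
\ee
For large $j$ we have $l+4j>m+3j+r$, and the left-hand side vanishes. Since $\sigma_l(I)\neq0$ at generic jets, (ii) shows that $Q$ divides $Q'$. Thus
\be\label{conf}
g'=e^{2\omega}g
\ee
for a natural scalar $\omega$. The forms $F'^i$ then span either the self-dual or the anti-self-dual forms of $g$. We say accordingly that the map preserves or reverses orientation.

\subsection{Eliminating the derivatives}
\label{sec:elim}

In this subsection $\cS'$ is neither a GR surface nor an instanton plane. We show that $F'^i$ and $n'_i$ have order zero.

Suppose instead that their highest order is $d\geq1$, and work at a jet where $\sigma_d(F')$ and $\sigma_d(n')$ are not all zero. By (ii) we may divide elements of $\cI$ by any polynomial not divisible by $Q$.

The Bianchi identity determines $A'$ from $F'$ and $dF'$, so $A'$ has order at most $d+1$. Its curvature has order at most $d$. Hence $\xi\wedge\sigma_{d+1}(A')=0$, that is $\sigma_{d+1}(A'^i)=\xi\theta^i$ for some $\theta^i$. Let $\theta$ act as an infinitesimal rotation, and put
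\be
\dot F=\sigma_d(F')+[\theta,F'],\qquad \dot N=\sigma_d(N')+[\theta,N'] .
\ee
The splitting of 2-forms by duality has order zero, so $\dot F$ has the same duality as $F'$. We can therefore write $\dot F^i=s'_i\varphi^{ij}\Sigma'^j$ and $\dot N^{ij}=\chi^{ij}/s'_is'_j$. The symbols of the primed Bianchi identity, of (\ref{E2}) and of (\ref{E1}) give
\be\label{three}
\xi\wedge\varphi^{ij}\Sigma'^j=0,\qquad \xi\wedge\chi^{ij}\Sigma'^j=0,\qquad
\varphi^{ij}+\varphi^{ji}=\frac{\dot X^{ij}}{s'_is'_j}+\frac{\dot\nu}{\nu'}\,\delta^{ij},
\ee
where $\dot X$ is the variation of $X'$ produced by $\dot N$.

The first two equations imply that $Q$ annihilates $\varphi^{ij}$ and $\chi^{ij}$. These therefore lie in a vector space over the field of rational functions on the null cone, where we can use ordinary linear algebra. Let $k'$ be the null vector associated with $\xi$ in the basis $\Sigma'$. Since $\chi^{ij}$ is symmetric, we get
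\be
\varphi^{ij}=u^ik'^j,\qquad \chi^{ij}=\chi\,k'^ik'^j .
\ee

Suppose that $\chi=0$. The last equation in (\ref{three}) then makes $u^ik'^j+u^jk'^i$ a multiple of $\delta^{ij}$. Its rank is at most two, so it vanishes and $u=0$. The diagonal part of $\dot N=0$ gives $\sigma_d(n')=0$, and the off-diagonal part gives $\theta=0$. Then $\dot F=0$ gives $\sigma_d(F')=0$. This contradicts the choice of jet, so $\chi\neq0$.

Now contract the last equation in (\ref{three}) with $k'^ik'^j$. As $k'$ is null, only the term with $\dot X$ survives, and we find
\be
\chi\,H'(\kappa)=0,\qquad \kappa_i=k'^i/s'_i .
\ee
So $H'$ vanishes for all $\kappa$ at the point $n'$. Moreover, the symbols
\be\label{sym-n}
\sigma_d(n'_i)=\chi\,(k'^i)^2/x'_i
\ee
for $i=1,2$ are linearly independent over $\C$. Hence $n'$ sweeps out an open subset of $\cS'$ as the jet varies. It follows that $\cS'$ is exceptional, and by our assumption it has $\Delta\neq0$.

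Next, $\sigma_{d+1}(U')=\chi\,\xi\otimes k'k'$. By (\ref{V}), no non-zero linear function on $V'$ annihilates this symbol. So $U'$ sweeps out an open subset of $V'$ along a fibre of $E^{d+1}\to E^d$, while $n'$ and $F'$ stay fixed. By (\ref{R-special}), $W'^+$ is not constant along this fibre. Its order is thus $d+1\geq2$.

By (\ref{conf}), $W'^+$ is one of the two halves of the Weyl tensor of $g$. If orientation is preserved it is $W^+$, which contradicts (\ref{weyl}).

If orientation is reversed it is $W^-$, which has order at most two, so $d=1$. By Section \ref{sec:low}, the $n'_i$ are then functions of $n$ and $U$, and their symbols are linear functions of $\xi\otimes\psi$. From (\ref{sym-n}),
\be
x'_1(k'^2)^2\sigma_1(n'_1)=x'_2(k'^1)^2\sigma_1(n'_2).
\ee
We use (iii) to evaluate this at $\xi=\pi\bar\pi$, $\psi=kk$. Both symbols become linear in $\bar\pi$. Because orientation is reversed, $(k'^1)^2$ and $(k'^2)^2$ are coprime quartics in $\bar\pi$, up to a common factor. So both symbols vanish on these values. As the values span $V$, we get $\sigma_1(n'_1)=0$, which contradicts $\chi\neq0$.

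We conclude that $d=0$. By Section \ref{sec:low},
\be\label{order0}
F'^i=T^{ij}(n)F^j,\qquad n'=n'(n).
\ee
In particular the map preserves orientation.

\subsection{Maps without derivatives}
\label{sec:alg}

Two further statements complete the analysis. The identities in their proofs are polynomial in $U$. They hold on an open subset of $V$, and therefore on all of it.

\medskip\noindent{\bf (iv)} \emph{Let $T(n)$ be invertible, and let $\hat A$ be the connection defined by $d_{\hat A}(TF)=0$. If $\hat A$ has self-dual curvature, it is the gauge transform of $A$ by a rotation $\alpha(n)$.}

\medskip
By (\ref{eig}), $\hat A^i=\ell^i(U)$, where $\ell^i$ is linear, depends on $n$, and commutes with ${\rm SL}(2)_-$. Thus
\be
\ell^i(\xi\otimes kk)_{AA'}=\zeta^i_A(\pi)\,\bar\pi_{A'},
\ee
with $\zeta^i$ of degree five in $\pi$. The order two symbol of the curvature is $\xi\wedge\ell^i(\xi\otimes\psi)$. By (iii), the vanishing of its anti-self-dual part gives $\pi^A\zeta^i_A=0$. So $\zeta^i_A$ is $\pi_A$ times a quartic in $\pi$, and a quartic in $\pi$ is a linear function of $kk$. By (\ref{V}), $\hat A^i$ is then a combination of the 1-forms $U^{jk}$ with coefficients depending on $n$. In view of (\ref{U}), this means
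\be
\hat A=\alpha(n)A+\beta,
\ee
where $\alpha$ is a $3\times3$ matrix and $\beta$ is an $\mathfrak{so}(3)$-valued 1-form on $\cS$. The curvature is
\be\label{hatF}
\hat F=\alpha F+(d\alpha+{\rm ad}_\beta\,\alpha)A+\tfrac12\big([\alpha A,\alpha A]-\alpha[A,A]\big)+\big(d\beta+\tfrac12[\beta,\beta]\big).
\ee

The first term is self-dual. Each component of the rest has the form $c(U,U)$, with $c$ an antisymmetric bilinear form on tracefree matrices. For $U=\xi\otimes kk+\tilde\xi\otimes\tilde k\tilde k$ it equals $2c(kk,\tilde k\tilde k)\,\xi\wedge\tilde\xi$. The form $\xi\wedge\tilde\xi$ generically has an anti-self-dual part, so $c=0$. The three brackets in (\ref{hatF}) therefore vanish separately.

The second bracket says that $\alpha$ is an endomorphism of the simple Lie algebra $\mathfrak{so}(3,\C)$. So it is zero or a rotation. To exclude zero, note that $dn=0$ imposes only eight conditions on $U$, and choose $U\neq0$ with $dn=0$. If $\alpha=0$, then $\hat A=0$ for this $U$. This gives $T\,dF=0$, and then $A=0$ by the Bianchi identity, which contradicts $U\ne0$. So $\alpha$ is a rotation. The first bracket now gives ${\rm ad}_\beta=-d\alpha\,\alpha^{-1}$, which proves (iv).

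\medskip\noindent{\bf (v)} \emph{If a symmetric matrix $Z(n)$ obeys $(d_AZ)^{ij}F^j=0$, then $Z=\lambda N+b\id$ with constant $\lambda$ and $b$.}

\medskip
By (\ref{U}) we can write $s_is_j(d_AZ)^{ij}=\mathcal L(U)^{ij}$, where $\mathcal L$ is a linear map from tracefree symmetric matrices to symmetric matrices and depends on $n$. For $U=\xi\otimes kk$ the equation gives $\mathcal L(kk)=\lambda\,kk$. The factor $\lambda$ is a holomorphic function on the projective conic of null vectors, so it does not depend on $k$. Hence $d_AZ=\lambda(n)\,d_AN$.

Applying $d_A$ gives $[F,Z-\lambda N]=d\lambda\wedge d_AN$. Setting $U=0$ shows that $Z-\lambda N$ commutes with all rotations, and so equals $b(n)\id$. Substituting back we get $N\,d\lambda+\id\,db=0$. Since $N$ is not a multiple of the identity, $\lambda$ and $b$ are constant. This proves (v).

\medskip
We apply these statements to (\ref{order0}). The connection $A'$ obeys $d_{A'}(TF)=0$ and has the self-dual curvature $TF$. By (iv), a gauge transformation depending on $n$ makes $A'=A$. In this gauge $N'$ is a symmetric matrix depending on $n$, and (v) gives $N'=\lambda N+b\id$. Here $\lambda\neq0$, because $N'$ has distinct eigenvalues. So the map is (\ref{affine}).

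\subsection{Maps to Einstein metrics}

It remains to treat the case where $\cS'$ is a GR surface or an instanton plane. We normalise $X'$ as in Section \ref{sec:exc}, so that $g'$ is Einstein and $A'$ is its chiral Levi-Civita connection.

Suppose that $\omega$ in (\ref{conf}) has order $d\geq1$. The curvature of $g$ has order at most two. The tracefree Ricci tensor of $g'$ therefore has the order $d+2$ symbol
\be
-2\big(\xi_\mu\xi_\nu-\tfrac14Qg_{\mu\nu}\big)\sigma_d(\omega).
\ee
This is non-zero by (ii), which is impossible. So $\omega=\omega(n)$.

The triple $e^{2\omega}\Sigma^i$ is now of the form $T(n)F$. The connection it defines is the Levi-Civita connection of $g'$ on the forms that are self-dual in the unprimed orientation. Its curvature is self-dual, because $g'$ is Einstein. By (iv), we can rotate the triple so that this connection becomes $A$. Write the rotated triple as $ZF$, with $Z=Z(n)$.

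Then $d_A(ZF)=0$. Also, the identity $F=Z^{-1}(ZF)$ shows that $Z^{-1}$ is the self-dual curvature matrix of $g'$. So $Z^{-1}$ is symmetric and has constant trace. By (v), $Z=\lambda N+b\id$, and there are two possibilities:
\begin{itemize}
\item If $\lambda\neq0$, then $\Tr(\lambda N+b\id)^{-1}$ is constant on $\cS$, and $\cS$ is a GR surface.
\item If $\lambda=0$, then $F^iF^j\propto\delta^{ij}$. So $x_1=x_2=x_3$, and $\cS$ is an instanton plane.
\end{itemize}
In both cases $g'$ is a constant multiple of the Einstein metric of the unprimed solution.

If the map preserves orientation, there is a gauge in which $\Sigma'=ZF$ and $A'=A$. For a GR surface $\cS'$ we have $\Sigma'=(N'-a\id)F$. Thus $N'=Z+a\id$, and regularity requires $\lambda\neq0$. For an instanton plane $\cS'$ we have $\Sigma'=F$, so $\lambda=0$ and $\cS$ is an instanton plane too.

If the map reverses orientation, $A'$ is the anti-self-dual Levi-Civita connection. Then $\cS'$ cannot be an instanton plane, since $W'^+=W^-$ is non-zero by (\ref{weyl}).

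\subsection{The classification}
\label{sec:result}

We have proved the following.

\medskip\noindent{\bf Theorem.} \emph{For every non-degenerate local map from $\cS$ to $\cS'$, of any finite order, one of the following holds.}
\begin{itemize}
\item[(a)] \emph{Up to gauge $A'=A$, and $\cS'=\lambda\cS+b$ with constants $\lambda\neq0$ and $b$. Moreover $N'=\lambda N+b\id$, except possibly when both surfaces are instanton planes.}
\item[(b)] \emph{The surface $\cS'$ is a GR surface, and $\cS$ is a GR surface or an instanton plane. The map reverses the orientation of the Einstein metric and rescales it by a constant.}
\end{itemize}
\emph{In particular, two theories are locally equivalent if and only if $\cS'=\lambda\cS+b$.}

\medskip
For the last sentence, sufficiency is (\ref{affine}), and for necessity we need only examine case (b). The theorem allows no non-degenerate map from a GR surface to an instanton plane, so a map in the opposite direction has no inverse. If both surfaces are GR surfaces, the two cosmological constants are both zero or both non-zero. The surfaces are then related by (\ref{affine}).

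Case (b) does occur. A generic Einstein metric, and also a generic anti-self-dual one, gives a regular solution of GR when read with the opposite orientation.

\section{Equivalent and inequivalent theories}
\label{sec:appl}

\subsection{All descriptions of GR}

By the theorem, a theory (\ref{action}) is locally equivalent to GR exactly when its constraint can be written as
\be\label{allGR}
\Tr\big[M(\id+2tM)^{-1}\big]=\Lambda .
\ee
The family found in \cite{K17} is therefore complete.

The same holds for Lagrangians $B^iF^i-\mathcal V(Y)$, where $Y^{ij}=\frac12B^iB^j$ and $\mathcal V$ is invariant and homogeneous of degree one. Assume that the Hessian of $\mathcal V$ has the maximal rank five, and that generic solutions are regular. Then $M=\partial\mathcal V/\partial Y$ sweeps out a hypersurface with normal $Y$, and the field equations are those of (\ref{action}) for this hypersurface. The potential is recovered as $\mathcal V=\Tr(MY)$. For the hypersurface (\ref{allGR}) this was computed in \cite{K17}:
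\be
\mathcal V=\frac1{2t}\left(\frac{(\Tr\sqrt Y)^2}{3-2t\Lambda}-\Tr\,Y\right).
\ee
The values $t=0$ and $2t\Lambda=3$ do not arise, since the normals then fail to fill an open set. So the potentials of \cite{HK} are the only ones of maximal rank that describe GR.

\subsection{The polynomial theories}

An exceptional theory (\ref{P}) is determined by the three roots in $\C\cup\{\infty\}$ of the cubic $P(z,z,z)$. A triple root gives no regular points. The transformation (\ref{affine}) acts on the roots by $z\to\lambda z+b$, so the local equivalence classes are as follows:
\begin{itemize}
\item a finite double root and a finite simple root, which is GR with $\Lambda\neq0$;
\item a finite double root and a simple root at infinity, which is GR with $\Lambda=0$;
\item a double root at infinity, which is the instanton theory;
\item three distinct roots with one at infinity, which form a single class;
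\item three distinct finite roots, with one class for each value of $(z_1-z_3)/(z_2-z_3)$ modulo permutations.
\end{itemize}
The classification in \cite{KM} used only the shift. Once the overall scale is included, no local redefinition makes any further identification. In particular, the theories with $\Delta\neq0$ are inequivalent to GR.

\subsection{Essential couplings}

Near a constant curvature solution, write $N=(n_0+h)\id+\Theta$ with $\Theta$ tracefree. A theory is then given by a series
\be
h=\sum_{(p,q)\neq(0,0)}h_{pq}\,(\Tr\,\Theta^2)^p(\Tr\,\Theta^3)^q ,
\ee
which we take to converge in a ball about $\Theta=0$. The shift changes only $n_0$. Two such graphs that share an open piece have the same series. Hence two theories are locally equivalent exactly when $h'_{pq}=\lambda^{1-2p-3q}h_{pq}$ for some $\lambda\neq0$ and all $p,q$.

For $h_{10}\neq0$, the numbers
\be
C_{pq}=h_{pq}\big/h_{10}^{\,2p+3q-1},\qquad (p,q)\neq(0,0),(1,0),
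\ee
therefore form a complete set of independent invariants. For example, $\Tr N^{-1}=3$ gives $h=\frac13\Tr\,\Theta^2-\frac13\Tr\,\Theta^3+\ldots$, so GR has $C_{01}=-3$. The theory $\det N=1$ gives $h=\frac16\Tr\,\Theta^2-\frac19\Tr\,\Theta^3+\ldots$, and has $C_{01}=-4$.

\section{Discussion}

The redefinition of \cite{K17}, together with the normalisation of the action, accounts for all local redundancy in the chiral family. The inequivalent theories are the surfaces in the space of eigenvalues of $M^{-1}$, taken modulo a two-parameter group. Dropping invertibility adds only one relation between inequivalent theories, the inclusion of instantons among Einstein metrics. Every other deformation has no non-degenerate local map either to GR or from it.

This bears on the maps to GR constructed perturbatively in \cite{Freidel,K09}, which contain inverse powers of the wave operator. The theorem shows that they cannot be replaced by an exact local map of finite order. Case (b) gives a second distinction. GR is the only member of the family with a local equivalence that exchanges the two chiralities.

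The scope of the result should be kept in mind. It concerns classical theories and covariant analytic maps of finite order. It does not cover formal series in a coupling constant in which the number of derivatives grows without bound, since the argument leading to (\ref{conf}) needs a fixed bound. It says nothing about maps defined only on special solutions, such as those with Killing vectors. For the instanton theory we determined the action on the connection, but not on the linear field $N$.

We have also not treated the non-chiral theories, for which \cite{K17} gives a two-parameter family of redefinitions. These generically propagate more degrees of freedom, and their symbols would need a new analysis. Whether that family is complete as well is left open.

\begin{thebibliography}{99}

\bibitem{Pleb} J.~F.~Plebanski, ``On the separation of Einsteinian substructures,'' J.\ Math.\ Phys.\ {\bf 18} (1977) 2511.

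\bibitem{CDJM} R.~Capovilla, J.~Dell, T.~Jacobson and L.~Mason, ``Self-dual 2-forms and gravity,'' Class.\ Quant.\ Grav.\ {\bf 8} (1991) 41.

\bibitem{CJD} R.~Capovilla, T.~Jacobson and J.~Dell, ``General relativity without the metric,'' Phys.\ Rev.\ Lett.\ {\bf 63} (1989) 2325.

\bibitem{Beng} I.~Bengtsson, ``The cosmological constants,'' Phys.\ Lett.\ B {\bf 254} (1991) 55.

\bibitem{K06} K.~Krasnov, ``Renormalizable non-metric quantum gravity?,'' arXiv:hep-th/0611182.

\bibitem{K17} K.~Krasnov, ``Field redefinitions and Plebanski formalism for GR,'' arXiv:1708.07694.

\bibitem{HK} Y.~Herfray and K.~Krasnov, ``New first order Lagrangian for General Relativity,'' arXiv:1503.08640.

\bibitem{CGM} M.~Celada, D.~Gonz\'alez and M.~Montesinos, ``Plebanski-like action for general relativity and anti-self-dual gravity,'' arXiv:1605.06212; D.~Gonz\'alez, M.~Celada and M.~Montesinos, ``Polynomial $BF$-type action for general relativity and anti-self-dual gravity,'' arXiv:1806.08378.

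\bibitem{Mitsou} E.~Mitsou, ``Spin connection formulations of real Lorentzian General Relativity,'' arXiv:1901.11312.

\bibitem{KM} K.~Krasnov and E.~Mitsou, ``Deformations of GR, geometrodynamics and reality conditions,'' arXiv:2012.05706.

\bibitem{K14} K.~Krasnov, ``GR uniqueness and deformations,'' arXiv:1410.8006.

\bibitem{Freidel} L.~Freidel, ``Modified gravity without new degrees of freedom,'' arXiv:0812.3200.

\bibitem{K09} K.~Krasnov, ``Effective metric Lagrangians from an underlying theory with two propagating degrees of freedom,'' arXiv:0911.4903.

\bibitem{AT} I.~M.~Anderson and C.~G.~Torre, ``Classification of generalized symmetries for the vacuum Einstein equations,'' arXiv:gr-qc/9404030.

\bibitem{Cout} S.~C.~Coutinho, \emph{A Primer of Algebraic D-Modules}, Cambridge University Press, 1995.

\bibitem{Bab} E.~Babichev, K.~Izumi, N.~Tanahashi and M.~Yamaguchi, ``Invertible field transformations with derivatives: necessary and sufficient conditions,'' arXiv:1907.12333.

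\bibitem{HKS} Y.~Herfray, K.~Krasnov and Y.~Shtanov, ``Anisotropic singularities in chiral modified gravity,'' arXiv:1510.05820.

\bibitem{Fine} J.~Fine, ``A gauge theoretic approach to the anti-self-dual Einstein equations,'' arXiv:1111.5005; see also C.~G.~Torre, ``A deformation theory of self-dual Einstein spaces,'' arXiv:hep-th/9109034.

\bibitem{Eis} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995, Theorems 3.1 and 19.9.

\end{thebibliography}

\end{document}
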